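\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathsf E}
\newcommand{\B}{\mathsf B}
\newcommand{\wt}{\mathsf w}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\eps}{\epsilon}
\newcommand{\bt}{\boldsymbol\tau}
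\newcommand{\lb}{\langle\!\langle}
\newcommand{\rb}{\rangle\!\rangle}
\newcommand{\hm}{\tfrac m2}
\newcommand{\OZ}{\mathbf Z(2)}

\title[Siegel quasimodularity for Hilbert schemes]
{Siegel quasimodularity\\for Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the elliptic genera of the Hilbert schemes $X^{[n]}$ with
coefficients in arbitrary tensor constructions on tautological bundles,
for every smooth projective surface $X$ whose canonical class is
numerically trivial. For any number of insertions, the connected
generating function is, up to its constant term, a meromorphic
Siegel--Jacobi quasimodular form of degree two. It is given by a closed
formula in the Igusa cusp form and the theta divisor of a genus two
curve. This extends the Dijkgraaf--Moore--Verlinde--Verlinde formula to
all tautological coefficients. One degeneration shows that the twisted
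$\chi_y$-genera are governed by quasi-Jacobi forms, and a second gives
back Qin's quasimodularity conjecture. The main step identifies the
one- and two-point functions with the Gauss map and the Bergman kernel
of the curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth projective complex surface $X$. Each line bundle $L$ on $X$
gives a tautological bundle $L^{[n]}$ of rank $n$ on the Hilbert scheme
$X^{[n]}$. Put
\[
q=e^{2\pi i\tau},\qquad y=e^{m}=e^{2\pi iz},\qquad p=e^{2\pi i\sigma},
\qquad D=p\frac{\partial}{\partial p},
\]
\[
\theta(x)=\theta(x;q)=(e^{x/2}-e^{-x/2})
\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.
\]
The elliptic class $\Ell$ is the multiplicative class of the tangent
bundle attached to $u\,\theta(u-m)/\theta(u)$. At $q=0$ it computes the
normalized $\chi_{-y}$-genus, and a further limit $y\to1$ produces the
total Chern class. When $K_X$ is numerically trivial,
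\begin{equation}\label{eq:DMVV}
\sum_{n\ge0}p^n\int_{X^{[n]}}\Ell
=\left(\frac{p\,\theta(m)^2\Delta(q)}{\Phi_{10}(\Omega)}\right)^{\chi(X)/24},
\qquad \Omega=\begin{pmatrix}\tau&z\\ z&\sigma\end{pmatrix},
\end{equation}
where $\Delta$ is the discriminant and $\Phi_{10}$ is the Igusa cusp
form. This is the formula of Dijkgraaf, Moore, Verlinde and Verlinde
\cite{DMVV}, proved by Borisov and Libgober \cite{BL}, combined with the
product expansion of $\Phi_{10}$ in \cite{GN}. It raises the
$\mathrm{SL}_2(\Z)$-modularity of G\"ottsche's formula to
$\mathrm{Sp}_4(\Z)$. Qin's conjecture, proved in \cite{ACCX}, says that
the modularity of G\"ottsche's formula survives tautological insertions.
We show that the same is true of \eqref{eq:DMVV}.

The insertions are collected by means of
\[
w_0(x)=\log\frac{\theta(\hm-x)}{\theta(\hm+x)},\qquad \E(x)=w_0'(x).
\]
For a vector bundle $V$ with Chern roots $u_j$, set
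\begin{equation}\label{eq:Ex}
\E_x(V)=\sum_j\E(x+u_j)
=\sum_{k\ne0}\frac{y^{k/2}-y^{-k/2}}{1-q^k}\,e^{kx}\ch(\Psi^kV).
\end{equation}
Here $\Psi^k$ is the Adams operation, and the Fourier expansion holds for
$|q|<|e^{x\pm m/2}|<1$. Our object of study is
\begin{equation}\label{eq:series}
\bigl\langle\E_{x_1}^{L_1}\cdots\E_{x_N}^{L_N}\bigr\rangle
=\sum_{n\ge0}p^n\int_{X^{[n]}}\Ell\cdot\prod_{i=1}^N\E_{x_i}(L_i^{[n]}).
\end{equation}
By \eqref{eq:Ex}, these series determine the elliptic genus of $X^{[n]}$
with values in any tensor product of Schur functors of tautological
bundles and their duals. The \emph{reduced} series
$\langle\cdots\rangle'$ is the quotient of \eqref{eq:series} by the
series with $N=0$. The \emph{connected} series $\langle\cdots\rangle^\circ$
are defined by writing each reduced series as the sum, over set
partitions of the insertions, of products of connected series. They
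vanish at $p=0$. We write $F\doteq F'$ if two power series in $p$ differ
only in their constant terms.

We next describe the modular side. Consider the odd theta function
\begin{equation}\label{eq:Theta}
\Theta(x,w)=\sum_{\mu,\nu\in\Z+\frac12}(-1)^{\mu-\frac12}
q^{\mu^2/2}y^{\mu\nu}p^{\nu^2/2}e^{\mu x+\nu w},
\qquad \Theta_{rs}=\partial_x^r\partial_w^s\Theta .
\end{equation}
It is one of the sixteen genus two theta functions with half-integral
characteristics, all of which we normalize to have coefficients $\pm1$.
By the theta transformation law, their Taylor coefficients at the origin
are components of vector-valued Siegel quasimodular forms. Let $\KK$ be
the field that these coefficients generate over $\Q$; compare \cite{BZ}.
Its analogue in genus one is generated by $E_2$ and the three theta
constants. Give the coefficient of $x^rw^s$ the \emph{weight}
$(r+\frac12,s+\frac12)$. The form $\Phi_{10}$, a rational multiple of the
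squared product of the even theta constants, lies in $\KK$ and has weight
$(10,10)$.

For points $P_1,\dots,P_N$ on the theta divisor $\Theta=0$, let $\KK_N$
be the $\KK$-algebra generated by
\begin{equation}\label{eq:generators}
\frac{\Theta_{rs}}{\Theta_{01}}(P_i)\quad\text{of weight }(r,s-1),
\qquad
\frac{\Theta_{rs}}{\Theta}(P_i-P_j)\quad\text{of weight }(r,s)\quad(i\ne j).
\end{equation}
We call its elements meromorphic Siegel--Jacobi quasimodular forms. An
element has a given weight if it admits a homogeneous expression of that
weight. To expand in $p$ we take $P_i=(x_i,w(x_i))$, where $w$ is the
unique power series with
\begin{equation}\label{eq:w}
\Theta(x,w(x))=0,\qquad w(x)=w_0(x)+O(p).
\end{equation}

\begin{theorem}\label{thm:main}
For every $N\ge1$ there are elements $\mathcal A\in\KK_N$ of weight
$(N,N)$ and $\mathcal B_{ij}\in\KK_N$ of weight $(N,N-2)$ with the
following property. If $K_X$ is numerically trivial, then for all line
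bundles $L_1,\dots,L_N$,
\[
\bigl\langle\E_{x_1}^{L_1}\cdots\E_{x_N}^{L_N}\bigr\rangle^\circ
\doteq\chi(X)\,\mathcal A+\sum_{i,j=1}^N
\Bigl(L_i\cdot L_j+\frac{\chi(X)}{12}\delta_{ij}\Bigr)\mathcal B_{ij}.
\]
These elements are holomorphic in $(\Omega,P_1,\dots,P_N)$ outside the
zeros of $\Phi_{10}$, $\Theta_{01}(P_i)$ and $\Theta(P_i-P_j)$, $i\neq j$.
For $N=1$,
\begin{equation}\label{eq:one-point}
\mathcal A=\frac{Dw'}{12}-\frac{w'\,D\log\Phi_{10}}{24},\qquad
\mathcal B_{11}=-\frac{w'}2,
\end{equation}
and for $N=2$,
$\mathcal B_{12}=-\frac12\partial_{x_1}\partial_{x_2}\log\Theta(P_1-P_2)$.
\end{theorem}

Closed formulas for all $N$ appear in Section~\ref{sec:proof}. The slope
$w'$ is the Gauss map of the theta divisor, that is, the hyperelliptic
map of the genus two curve. Thus the curve can be read off from the
coefficient of $L^2$ in the one-point series.

Expanding at $x_i=0$ gives a statement shaped like Qin's conjecture. Put
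$\mathsf e_k(V)=\partial_x^k\E_x(V)|_{x=0}$.

\begin{corollary}\label{cor:siegel}
Suppose that $K_X$ is numerically trivial, and let $r=\sum_i(k_i+1)$.
Then $\langle\mathsf e_{k_1}^{L_1}\cdots\mathsf e_{k_N}^{L_N}\rangle^\circ
\doteq F+F'$, where $F,F'\in\KK$ have weights $(r,N)$ and $(r,N-2)$.
\end{corollary}

At $q=0$ each Fourier coefficient in the $x_i$ is modular by itself. This
is a $K$-theoretic form of Qin's conjecture.

\begin{corollary}\label{cor:jacobi}
Suppose that $K_X$ is numerically trivial, and let $k_1,\dots,k_N$ be
nonzero integers. The connected series associated with
\[
\prod_{i=1}^N(y^{k_i/2}-y^{-k_i/2})\sum_{n,j\ge0}p^n(-1)^jy^{j-n}
\chi\Bigl(X^{[n]},\Omega^j\otimes\bigotimes_{i=1}^N\Psi^{k_i}L_i^{[n]}\Bigr)
\]
agrees, up to its constant term, with a sum of two meromorphic
quasi-Jacobi forms in $(z,\sigma)$ of index $\frac12\sum_i|k_i|$ and of
weights $N$ and $N-2$.
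\end{corollary}

Most earlier work concerns the total Chern class. Okounkov \cite{Ok}
conjectured that the reduced tautological series are then multiple
$q$-zeta values, and a version of this was proved by Mozgovoy \cite{Mo}.
Qin's conjecture was proved by Alekseev, Chakravarty, Choi and Xu
\cite{ACCX} and independently by Hong-Minh and Mozgovoy \cite{HM}. Both
proofs compute a trace of the Carlsson--Okounkov operator. For the
elliptic class, G\"ottsche \cite{Go} treated coefficients in line
bundles. For $q=y=0$, Arbesfeld \cite{Ar} proved rationality of
tautological series. The theta divisor \eqref{eq:w} is known in physics as
the Seiberg--Witten curve of the six-dimensional $U(1)$ theory with
adjoint matter \cite{BH,HIV}.

Our proof uses no trace formula. Universality \cite{EGL} first reduces
the problem to two orders of a sum over partitions. We recognize these as
the genus zero and genus one parts of a twisted Gromov--Witten theory of
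$\PP^1$, using \cite{OP} and \cite{CG}; the untwisted relation goes back
to \cite{LMN}. The formulas of Dijkgraaf and Witten \cite{DW} then
express everything through \eqref{eq:DMVV} and the genus zero one- and
two-point functions. It remains to compute those two functions. For this
we use a pole cancellation of the kind introduced by Nekrasov \cite{Ne},
and an infinite product modelled on Nekrasov--Pestun \cite{NP}. The
appearance of the Bergman kernel is what one expects from topological
recursion \cite{EO}.

Section~\ref{sec:partitions} contains the reduction to partitions and
Section~\ref{sec:genus} the genus expansion. Section~\ref{sec:theta}
identifies the theta divisor and its Bergman kernel, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:degenerations} treats the two degenerations, and
Section~\ref{sec:examples} tests the formulas in low degree.

\section{Hilbert-scheme integrals and reduction to partitions}
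\label{sec:partitions}

This section expresses the connected series through cumulants of a
measure on partitions. Here and in Section~\ref{sec:genus} the
characteristic class is arbitrary.

\subsection{The local series}

Let $f,v_1,\dots,v_N\in\C[[u]]$ with $f(0)\ne0$. For a bundle $V$ with
Chern roots $u_j$, write $f(V)=\prod_jf(u_j)$ and $v[V]=\sum_jv(u_j)$. Put
\[
Z_X=\sum_{n\ge0}p^n\int_{X^{[n]}}f(T_{X^{[n]}})
\exp\Bigl(\sum_is_i\,v_i[L_i^{[n]}]\Bigr).
\]
The connected series is
$\langle v_1^{L_1}\cdots v_N^{L_N}\rangle^\circ=[s_1\cdots s_N]\log Z_X$.
Let $Z(\eps_1,\eps_2)$ be the same series for $\C^2$, defined by torus
localization. The tangent weights at the origin are $\eps_1,\eps_2$, and
$L_i$ is trivial with weight $a_i$.

\begin{lemma}\label{lem:regular}
The series $\mathcal G=\eps_1\eps_2\log Z(\eps_1,\eps_2)$ is a power
series in $\eps_1,\eps_2,a_i,s_i,p$, symmetric in $\eps_1,\eps_2$.
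\end{lemma}

\begin{proof}
The denominators of a localized integral are products of linear forms in
$\eps_1,\eps_2$. If a one-dimensional subtorus has proper fixed locus,
localization to that locus shows that there is no pole along its Lie
algebra. A subtorus acting nontrivially on both axes of $\C^2$ fixes only
subschemes supported at the origin. Hence $\log Z$ has poles only along
$\eps_1\eps_2=0$.

On the Hilbert schemes of $\PP^1\times\C$, the subtorus $\eps_1=0$ has
proper fixed locus. Keep $L_i$ trivial of weight $a_i$, give $\OO(1)$ the
weights $\eps_1$ and $0$ at the two fixed points, and insert the factor
$\exp\bigl(b\,c_1(\OO(1)^{[n]})-b\,c_1(\OO^{[n]})\bigr)$. The resulting
series is $Z(\eps_1,\eps_2)|_{p\mapsto pe^{b\eps_1}}\cdot Z(-\eps_1,\eps_2)$.
The coefficient of $bp^n$ in its logarithm is $n\eps_1[p^n]\log Z$, which
is therefore regular along $\eps_1=0$. Exchanging the axes completes the
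proof.
\end{proof}

Now let $\eps_1=-\eps_2=\eps$. The fixed points are indexed by partitions
$\lambda$. Write $h$ and $c$ for the hook length and content of a box.
The tangent weights at $\lambda$ are $\pm\eps h$, and the weights of
$L_i^{[n]}$ are $a_i+\eps c$. Thus
\[
Z(\eps,-\eps)=\sum_\lambda\wt_\lambda
\exp\Bigl(\sum_is_i\sum_{\square\in\lambda}v_i(a_i+\eps c)\Bigr),
\]
where
\[
\wt_\lambda=p^{|\lambda|}\prod_{\square\in\lambda}\rho(\eps h),\qquad
\rho(u)=-\frac{f(u)f(-u)}{u^2}.
\]
With $\varsigma(u)=e^{u/2}-e^{-u/2}$ and $V_\lambda(u)=\sum_\square e^{cu}$,
the two standard expressions for the tangent character give
\begin{equation}\label{eq:hook}
\sum_{\square\in\lambda}(e^{hu}+e^{-hu})
=V_\lambda(u)+V_\lambda(-u)+\varsigma(u)^2V_\lambda(u)V_\lambda(-u).
\end{equation}
By Lemma~\ref{lem:regular}, the joint cumulant of the functions
$\sum_\square v_i(\eps c)$ has an expansion
\begin{equation}\label{eq:cumulant}
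[s_1\cdots s_N]\log Z(\eps,-\eps)\big|_{a_i=0}
=\eps^{-2}\kappa_0(v_1,\dots,v_N)+\kappa_1(v_1,\dots,v_N)+O(\eps^2).
\end{equation}
Each $p$-coefficient of $\kappa_0$ and $\kappa_1$ is multilinear in
finitely many Taylor coefficients of the $v_i$. We write $\partial_i$ for
the operation of replacing $v_i$ by $v_i'$.

\subsection{From the plane to a projective surface}

\begin{proposition}\label{prop:reduction}
If $K_X$ is numerically trivial, then for $N\ge0$,
\[
\langle v_1^{L_1}\cdots v_N^{L_N}\rangle^\circ
=\chi(X)\,\kappa_1-\frac12\sum_{i,j}(L_i\cdot L_j)\,\partial_i\partial_j\kappa_0 .
\]
\end{proposition}

\begin{proof}
We claim that $\log Z_X=\int_X\mathcal G$ for every $X$, where
$\eps_1,\eps_2$ become the Chern roots of $T_X$ and $a_i=c_1(L_i)$. For
toric $X$, the equivariant series is the product of the local series over
the fixed points, and the claim is the localization formula on $X$.

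In general, every coefficient of $Z_X$ is a universal polynomial in
$K_X^2$, $\chi(X)$, $K_X\cdot L_i$ and $L_i\cdot L_j$, also for
disconnected $X$ \cite[Theorem~4.1]{EGL}. The vectors of these numbers for
$\PP^2$ and $\PP^1\times\PP^1$, with all choices of $L_i$, span the space
of all such vectors. Those of their disjoint unions are therefore Zariski
dense, which proves the claim.

If $K_X$ is numerically trivial, we may set $\eps_1+\eps_2=0$ and
$c_2(X)=-\eps^2$. The formula follows by taking the part of degree two in
$\mathcal G=-\eps^2\log Z(\eps,-\eps)$.
\end{proof}

\section{The genus expansion}\label{sec:genus}

The aim of this section is Theorem~\ref{thm:structure}. It recovers all
of $\kappa_0$ and $\kappa_1$ from the series with at most two insertions.

\subsection{A twisted theory of the projective line}

Write
\[
p\,\rho(u)=\frac Q{u^2}\exp\Bigl(\sum_{r\ge1}\gamma_r\frac{u^{2r}}{(2r)!}\Bigr),
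\qquad Q=-f(0)^2p .
\]
Let $\omega$ be the point class of $\PP^1$ and $M=\OO(1)-\OO$, so that
$\ch M=\omega$. Let $M_{g,n,d}$ be the derived pushforward of $M$ from the
universal curve over $\overline M_{g,n}(\PP^1,d)$. Twist the virtual
class by
\begin{equation}\label{eq:twist}
\exp\Bigl(\sum_{r\ge1}\gamma_r\frac{(2r)!}{B_{2r}}\ch_{2r}(M_{g,n,d})\Bigr),
\end{equation}
where $B_{2r}$ is the Bernoulli number. Denote by $\FF_g$ the twisted
descendent potential, with degree $d$ weighted by $Q^d$. Put
\[
\bt(v)=\sum_{j\ge0}v^{(j)}(0)\,\tau_j(\omega),\qquad
W_g(v_1,\dots,v_N)=\langle\bt(v_1)\cdots\bt(v_N)\rangle_g ,
\]
where the bracket is the connected twisted invariant summed over $d$.

\begin{lemma}\label{lem:GW}
We have $\kappa_0=W_0$ and
$\kappa_1\doteq W_1-\frac1{24}\sum_i\partial_i^2W_0$.
\end{lemma}

\begin{proof}
Evaluate the potentials at $\sum_jt_j\tau_j(\omega)$. Define
$\mathbf e_\lambda=\varsigma^{-1}+\varsigma V_\lambda$, and define
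$C_j(\lambda)$ by
\begin{equation}\label{eq:Cj}
\mathbf e_\lambda(k\eps)=\frac1{k\eps}+\eps\sum_{j\ge0}k^{j+1}C_j(\lambda).
\end{equation}
When all $\gamma_r$ vanish, the Gromov--Witten/Hurwitz correspondence
\cite{OP} for $\PP^1$ reads
\[
\exp\sum_g\eps^{2g-2}\FF_g
=\sum_\lambda Q^{|\lambda|}\prod_\square(\eps h)^{-2}
\exp\sum_jt_jC_j(\lambda).
\]
The quantum Riemann--Roch theorem \cite[Theorem~1]{CG} applies to the
$K$-theory class $M$, since its proof is linear in $\ch M$. It says that
twisting by \eqref{eq:twist} acts on this series by
$\exp\sum_r\gamma_r\widehat{\omega z^{2r-1}}$, with $z$ the loop variable
of \cite{CG}. As $\omega^2=0$, these operators restrict to the variables
$t_j$, where they are
\[
\frac{\partial}{\partial t_{2r}}+\frac{\eps^2}2\sum_{i+j=2r-2}(-1)^i
\frac{\partial^2}{\partial t_i\partial t_j}.
\]
The eigenvalue of this operator on the summand indexed by $\lambda$ is
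$-\frac12[k^{2r}]\,\mathbf e_\lambda(k\eps)\mathbf e_\lambda(-k\eps)$. The
right side of \eqref{eq:hook} equals
$-\mathbf e_\lambda(u)\mathbf e_\lambda(-u)-\varsigma(u)^{-2}$. So the
eigenvalue is $\sum_\square(\eps h)^{2r}/(2r)!$ plus a term independent of
$\lambda$. Up to a factor independent of $p$ and the $t_j$, the twisted
series is therefore $\sum_\lambda\wt_\lambda\exp\sum_jt_jC_j(\lambda)$.

Finally, \eqref{eq:Cj} gives
\[
\sum_\square v(\eps c)=\sum_j\tilde v^{(j)}(0)\bigl(C_j(\lambda)-C_j(\emptyset)\bigr),
\qquad
\tilde v=\frac{\eps\partial_u}{\varsigma(\eps\partial_u)}v
=v-\frac{\eps^2}{24}v''+O(\eps^4).
\]
Compare the orders $\eps^{-2}$ and $\eps^0$ of the logarithms. In degree
zero, $W_0$ vanishes because $\omega^2=0$.
\end{proof}

\subsection{Reconstruction in genus zero and one}

The class \eqref{eq:twist} is compatible with forgetting a marked point.
It also factors along boundary divisors, because the correction at a node
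is pulled back from $M$ and $\ch_{2r}M=0$. Hence the twisted theory
satisfies the string equation, the divisor equation, and the topological
recursion relations in genus zero and one, with the usual pairing.

On the small phase space $a\cdot1+t\omega$ it follows that
\begin{equation}\label{eq:small}
\FF_0=\tfrac12a^2t+\kappa_0(\emptyset)\big|_{p\mapsto pe^t},\qquad
\FF_1=G(t):=-\frac t{24}+\kappa_1(\emptyset)\big|_{p\mapsto pe^t},
\end{equation}
where $\emptyset$ indicates $N=0$. Define
\[
U=D^3\kappa_0(\emptyset),\qquad \psi(k)=1+k^2\kappa_0(e^{ku})\in\C[k^2][[p]].
\]
The evenness in $k$ comes from transposing partitions. Regard $U$ and
$\psi$ as functions of $t$ through $p\mapsto pe^t$, and set
\[
\bar v(a,t)=\psi(\partial_a)\,v(a),\qquad
\check v(a,t)=\frac{D\psi(k)}{k}\Big|_{k=\partial_a}v(a).
\]
Let $A,T$ be the power series in $s_1,\dots,s_N$ that solve
\begin{equation}\label{eq:hodograph}
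A=\sum_is_i\check v_i(A,T),\qquad T=\sum_is_i\bar v_i(A,T),
\end{equation}
and put
\[
J=\det\left(1-\sum_is_i\frac{\partial(\check v_i,\bar v_i)}{\partial(a,t)}(A,T)\right).
\]

\begin{theorem}\label{thm:structure}
If $K_X$ is numerically trivial, then
\begin{equation}\label{eq:structure}
\langle v_1^{L_1}\cdots v_N^{L_N}\rangle^\circ\doteq\chi(X)W_1
-\frac12\sum_{i,j}\Bigl(L_i\cdot L_j+\frac{\chi(X)}{12}\delta_{ij}\Bigr)
\partial_i\partial_jW_0 .
\end{equation}
The terms on the right have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=28pt]
\item $W_0(v'')=\bar v(0,0)-v(0)$, and $D^2\psi=k^2U\psi$.
\item There is a series $\Xi(a,t)$ with $\Xi(0,0)=W_0(v_1,v_2)$ and
\[
(\partial_1+\partial_2)\Xi=\partial_a\Xi=\bar v_1\check v_2+\check v_1\bar v_2,
\qquad \partial_t\Xi=U\bar v_1\bar v_2+\check v_1\check v_2 .
\]
\item $W_0(v_1,\dots,v_N)=[s_3\cdots s_N]\,\Xi(A,T)$ for $N\ge3$.
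\item $W_1(v_1,\dots,v_N)=[s_1\cdots s_N]\bigl(G(T)-\frac1{24}\log J\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{eq:structure} combines Proposition~\ref{prop:reduction}
and Lemma~\ref{lem:GW}. The first identity in (i) restates the definition
of $\psi$.

Let $\lb\cdots\rb$ denote derivatives of $\FF_0$. On the small phase
space, the string and divisor equations give
$\lb\bt(e^{ku})\rb=(e^{ka}\psi(k)-1-ka)/k^2$. Differentiating, we get
\begin{equation}\label{eq:bar-check}
v(0)+\lb\bt(v'),1\rb=\bar v,\qquad \lb\bt(v'),\omega\rb=\check v .
\end{equation}
The genus zero recursion relation therefore takes the form
\[
\lb\bt(v),\alpha,\beta\rb
=\bar v\,\lb\omega,\alpha,\beta\rb+\check v\,\lb1,\alpha,\beta\rb .
\]
By \eqref{eq:small}, the only nonzero primary three-point functions are
$\lb1,1,\omega\rb=1$ and $\lb\omega,\omega,\omega\rb=U$. Taking
$\alpha=\beta=\omega$ completes (i). For (ii), put
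$\Xi=\lb\bt(v_1),\bt(v_2)\rb$ and apply the relation to both descendents.
The equality $(\partial_1+\partial_2)\Xi=\partial_a\Xi$ is the string
equation.

Now move to the point $a\cdot1+t\omega+\sum_is_i\bt(v_i)$ of the large
phase space. Put $\tilde A=\lb1,\omega\rb$ and $\tilde T=\lb1,1\rb$. We
use two formulas of Dijkgraaf and Witten \cite{DW}, which are formal
consequences of the string equation and the recursion relations; see
\cite[Theorems~14 and~15]{Ge}. First, every genus zero two-point function
equals its small phase space value at $(\tilde A,\tilde T)$. Second,
\[
\FF_1=G(\tilde T)+\frac1{24}\log\det\frac{\partial(\tilde A,\tilde T)}{\partial(a,t)}.
\]
By the first formula, the string equation and \eqref{eq:bar-check},
\[
\tilde A=a+\sum_is_i\check v_i(\tilde A,\tilde T),\qquad
\tilde T=t+\sum_is_i\bar v_i(\tilde A,\tilde T).
\]
At $a=t=0$ we thus have $(\tilde A,\tilde T)=(A,T)$, and the determinant
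is $J^{-1}$. The two formulas now give (iii) and (iv).
\end{proof}

\section{The theta divisor and its Bergman kernel}\label{sec:theta}

We now take $f(u)=u\,\theta(u-m)/\theta(u)$ and compute the one- and
two-point functions. Let $\Lambda=2\pi i(\Z+\Z\tau)$ and
$\ell=(\log\theta)''$. Recall that $\theta$ is odd, $\theta'(0)=1$, and
\[
\theta(x+2\pi i)=-\theta(x),\qquad
\theta(x+2\pi i\tau)=-q^{-1/2}e^{-x}\theta(x).
\]
We assume that $m$ is not torsion modulo $\Lambda$; the results extend by
continuity. A power series in $p$ is called holomorphic, or elliptic, if
all of its coefficients are.

\subsection{The loop equations}

Put
\[
Y(x)=\exp\bigl(\psi(\partial_x)\log\theta(x)\bigr)
=\theta(x)\exp\kappa_0\bigl(\ell(x+u)\bigr),\qquad
R(x)=\frac{Y(x+\hm)}{Y(x-\hm)}.
\]
The series $Y/\theta=1+O(p)$ is even, elliptic, and holomorphic outside
$\Lambda$. Fix a generic point $\tilde x$ and define
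\[
\beta(x)=\kappa_0\bigl(\E'(x+u),\E'(\tilde x+u)\bigr)-\ell(x-\tilde x),
\]
\[
\xi_+(x)=R(x-\hm),\qquad \xi_-(x)=p\,R(x+\hm),\qquad
\beta_\pm(x)=\beta(x\mp\hm).
\]
Note that $\xi_+\xi_-/p=Y(x+m)/Y(x-m)$ is holomorphic and invertible at
$x=0$.

\begin{lemma}\label{lem:loop}
The series $\xi_++\xi_-$, $\ \beta_++\beta_-$ and
$\xi_+\beta_++\xi_-\beta_-$ are holomorphic at $x=0$.
\end{lemma}

\begin{proof}
We have $\E'(x)=\ell(x-\hm)-\ell(x+\hm)$. Hence
$\E'(x-\hm)+\E'(x+\hm)$ is holomorphic at $0$, which proves the second
assertion. The other two come from an exact identity.

\emph{Step 1.} Summing over the addable and removable boxes of $\lambda$,
let
\[
I(u)=\sum_{\mathrm{add}}e^{cu}-\sum_{\mathrm{rem}}e^{cu}
=1+\varsigma(u)^2V_\lambda(u),
\]
\[
Y_\lambda(x)=\frac{\prod_{\mathrm{add}}\theta(x+\eps c)}{\prod_{\mathrm{rem}}\theta(x+\eps c)}
=\theta(x)\prod_{\square\in\lambda}
\frac{\theta(x+\eps c+\eps)\theta(x+\eps c-\eps)}{\theta(x+\eps c)^2}.
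\]
Let $\lambda^+$ be obtained by adding a box of content $c_0$, and put
$x_0=-\eps c_0$. By \eqref{eq:hook}, the tangent character increases by
\[
\bigl(e^{-c_0u}I(u)-1\bigr)+\bigl(e^{c_0u}I(-u)-1\bigr)+e^u+e^{-u}.
\]
Each monomial $e^{ju}$ contributes $\theta(j\eps-m)/\theta(j\eps)$ to the
weight. Therefore
\[
\frac{\wt_{\lambda^+}}{\wt_\lambda}
=\frac{p\,\eta}{\theta(\eps)^2}\,
\frac{Y_\lambda(x_0-m)Y_\lambda(x_0+m)}{Y_\lambda'(x_0)^2},\qquad
\eta=\frac{\theta(m-\eps)\theta(m+\eps)}{\theta(m)^2}.
\]
Also $Y_{\lambda^+}(x_0-m)=\eta\,Y_\lambda(x_0-m)$, and $Y_{\lambda^+}$ has
residue $-\theta(\eps)^2Y_\lambda'(x_0)$ at $x_0$. Combining these,
\[
\operatorname*{Res}_{x=x_0}\left(
\wt_{\lambda^+}\frac{Y_{\lambda^+}(x)}{Y_{\lambda^+}(x-m)}
+p\,\wt_\lambda\frac{Y_\lambda(x+m)}{Y_\lambda(x)}\right)=0 .
\]
Let $v(u)=\E'(\tilde x+u)$, and let $\langle\ \rangle_s$ be the normalized
average for the weights $\wt_\lambda\exp(s\sum_\square v(\eps c))$. In
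\begin{equation}\label{eq:exact}
\left\langle\frac{Y_\lambda(x)}{Y_\lambda(x-m)}\right\rangle_s
+p\,e^{sv(-x)}\left\langle\frac{Y_\lambda(x+m)}{Y_\lambda(x)}\right\rangle_s
\end{equation}
the poles of the summands near $0$ are simple, and they cancel in pairs.
So each coefficient of \eqref{eq:exact} in $p$ and $s$ is holomorphic on a
fixed disc about $0$ for all small $\eps\ne0$.

\emph{Step 2.} On the boundary of a small disc,
$\log(Y_\lambda/\theta)=\eps^2\sum_\square\ell_\eps(x+\eps c)$ with
$\ell_\eps=\ell+O(\eps^2)$, and likewise at $x\pm m$. Expand the two
averages in \eqref{eq:exact} in cumulants. By \eqref{eq:cumulant}, a
cumulant containing $j$ copies of such a logarithm is $O(\eps^{2j-2})$.
Each coefficient of \eqref{eq:exact} is meromorphic in $\eps$, so it
converges uniformly on the circle as $\eps\to0$, and only $j=1$
contributes. The limit extends holomorphically to the disc.

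Put $\ell_\pm=\ell(x\mp\hm-\tilde x)$, so that $v(-x)=\ell_--\ell_+$.
Modulo $s^2$, the limit is
\[
\xi_+\bigl(1-s(\beta_++\ell_+)\bigr)
+\xi_-\bigl(1-s(\beta_-+\ell_-)+sv(-x)\bigr),
\]
which equals $(1-s\ell_+)(\xi_++\xi_-)-s(\xi_+\beta_++\xi_-\beta_-)$.
Since $\ell_+$ is holomorphic at $0$, the lemma follows.
\end{proof}

\subsection{The one-point function}

Set
\[
\TT_0(x,\zeta)=\sum_{l\in\Z}p^{l(l-1)/2}\zeta^l\,\theta\bigl(x+(l-\tfrac12)m\bigr).
\]
By the Jacobi triple product, $\TT_0(x,e^w)$ equals $e^{w/2}\Theta(x,w)$
times a factor independent of $x$ and $w$.

\begin{proposition}\label{prop:divisor}
The solution of \eqref{eq:w} is $w=\psi(\partial_x)w_0$. Equivalently,
$e^{w}=-1/R$.
\end{proposition}

\begin{proof}
The two statements agree because $Y$ is odd. Put $R_j=p^jR(x+jm)$ and
\[
\TT(x,\zeta)=Y(x-\hm)\prod_{j\ge0}(1+\zeta R_j)
\prod_{j<0}(1+\zeta^{-1}R_j^{-1}).
\]
This is a power series in $p$ whose coefficients are Laurent polynomials
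in $\zeta$. The quasi-periodicity of $Y$ and a shift of $j$ give
\begin{align}
\TT(x+2\pi i,\zeta)&=-\TT(x,\zeta),\notag\\
\TT(x+2\pi i\tau,\zeta)&=-q^{-1/2}e^{-x+m/2}\,\TT(x,e^{-m}\zeta),\label{eq:T-period}\\
\TT(x+m,p\zeta)&=\zeta^{-1}\TT(x,\zeta).\label{eq:T-shift}
\end{align}

We claim that $\TT$ is entire in $x$. By quasi-periodicity it suffices to
examine $b=x+(j+\frac12)m$ near $0$, for each $j\in\Z$. Since $m$ is not
torsion, the only factors that can be singular there are those containing
$R_j=p^j\xi_+(b)$ and $R_{j+1}=p^j\xi_-(b)$, together with the prefactor
when $j=-1$. For $j\ge0$ their product is
\[
1+\zeta p^j(\xi_++\xi_-)+\zeta^2p^{2j}\xi_+\xi_- .
\]
For $j\le-2$ it is this expression divided by $\zeta^2p^{2j}\xi_+\xi_-$.
For $j=-1$ it is
\[
Y(b-m)\bigl(\xi_++\xi_-+p\zeta^{-1}+\zeta\,\xi_+\xi_-/p\bigr).
\]
All three are holomorphic at $b=0$ by Lemma~\ref{lem:loop}.

Thus $[\zeta^l]\TT$ is entire, and by \eqref{eq:T-period} it has the
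multipliers of $\theta(x+(l-\frac12)m)$. It is therefore a multiple of
this function by some $c_l\in\C[[p]]$. Equation \eqref{eq:T-shift} gives
$c_{l+1}=p^lc_l$, so $\TT=c_0\TT_0$ with $c_0=1+O(p)$. The factor with
$j=0$ shows that $\TT_0(x,-1/R(x))=0$. Modulo $p$ the function $\TT_0$ is
linear in $\zeta$, so this is its only root of the form $e^{w_0}+O(p)$.
\end{proof}

\subsection{The two-point function}

Let $P=(x,w(x))$ and $\tilde P=(\tilde x,w(\tilde x))$. The Bergman kernel
of the theta divisor, in the coordinates $x,\tilde x$, is
\[
\B(x,\tilde x)=\partial_x\partial_{\tilde x}\log\Theta(P-\tilde P).
\]

\begin{proposition}\label{prop:bergman}
We have $\beta=\B$. In particular,
$\kappa_0\bigl(\E'(x+u),\E'(\tilde x+u)\bigr)\doteq\B(x,\tilde x)$.
\end{proposition}

\begin{proof}
Write $\tilde R=R(\tilde x)$ and $H(x)=\TT_0(x-\tilde x,\tilde R/R(x))$.
Then $\B=\partial_x\partial_{\tilde x}\log H$. We show that $\B$ satisfies
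the same conditions as $\beta$, and that these determine it.

\emph{Step 1: poles.} The series $H$ is holomorphic outside
$\pm\hm+\Lambda$. By \eqref{eq:T-period}, all of its coefficients have the
multipliers of $\theta(x-\tilde x-\hm)$. Since $\Theta$ is odd and
$w(0)=0$, they all vanish at $x=\tilde x$ and at $x=0$. Modulo $\Lambda$,
the constant term
\[
H_0=\theta(x-\tilde x-\hm)+
\frac{\theta(\tilde x+\hm)\,\theta(x-\hm)}{\theta(\tilde x-\hm)\,\theta(x+\hm)}\,
\theta(x-\tilde x+\hm)
\]
has just one pole, a simple one at $-\hm$. It follows that
\begin{equation}\label{eq:H0}
H_0=C(\tilde x)\,\frac{\theta(x)\,\theta(x-\tilde x)}{\theta(x+\hm)},
\qquad C(\tilde x)\ne0 .
\end{equation}
Hence $\B|_{p=0}=-\ell(x-\tilde x)$, and $H/H_0=1+O(p)$ is elliptic and
holomorphic outside $\pm\hm+\Lambda$. So $\beta-\B=\partial_x\delta$, where
\[
\delta=\kappa_0\bigl(\E(x+u),\E'(\tilde x+u)\bigr)-\partial_{\tilde x}\log(H/H_0)
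\]
is elliptic and holomorphic outside $\pm\hm+\Lambda$.

\emph{Step 2: loop equations.} Put $\B_\pm=\B(x\mp\hm,\tilde x)$ and
\[
S(\xi)=\sum_{j\in\Z}p^{j(j+1)/2}(\tilde R/\xi)^j\,\theta(x-\tilde x+jm).
\]
Substitution gives $H(x-\hm)=(\tilde R/\xi_+)S(\xi_+)$ and
$H(x+\hm)=S(\xi_-)$. Therefore
$\B_\pm=\partial_x\partial_{\tilde x}\log S(\xi_\pm)$.

By Lemma~\ref{lem:loop}, both $\xi_++\xi_-$ and $\xi_+\xi_-$ lie in the
maximal ideal of $\OO=\C[[x,p]]$. Thus
$\OO'=\OO[\xi]/\bigl((\xi-\xi_+)(\xi-\xi_-)\bigr)$ is a complete local
ring. Its maximal ideal contains $\xi$ and
\[
p/\xi=(\xi_++\xi_--\xi)\,Y(x-m)/Y(x+m).
\]
The series $S(\xi)$ converges $p$-adically in $\OO'$. It is congruent to
$\theta(-\tilde x)$ modulo the maximal ideal, so it is a unit. Write
$\partial_{\tilde x}S/S=g_0+g_1\xi$ with $g_0,g_1\in\OO$. Then
$\B_\pm=\partial_x(g_0+g_1\xi_\pm)$, and consequently
\begin{align*}
\B_++\B_-&=\partial_x\bigl(2g_0+g_1(\xi_++\xi_-)\bigr),\\
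\xi_+\B_++\xi_-\B_-&=g_0'(\xi_++\xi_-)+g_1'(\xi_+^2+\xi_-^2)
+\tfrac12g_1(\xi_+^2+\xi_-^2)' .
\end{align*}
Both lie in $\OO$, so both are holomorphic at $x=0$.

\emph{Step 3: uniqueness.} Suppose that $\beta-\B\ne0$, and let
$p^n\delta_n'$ be its lowest term. By Step~2 and Lemma~\ref{lem:loop}, the
functions
\[
\frac{\theta(x)}{\theta(x-m)}\,\delta_n'(x-\hm)
\qquad\text{and}\qquad \delta_n'(x-\hm)+\delta_n'(x+\hm)
\]
are holomorphic at $0$. The first shows that $\delta_n'$ has at most a
simple pole at $-\hm$. A derivative has no residue, so there is no pole
at all. The second then excludes a pole at $\hm$. Hence $\delta_n$ is an
entire elliptic function and $\delta_n'=0$, a contradiction.
\end{proof}

\section{Proof of Siegel quasimodularity}\label{sec:proof}

We insert the results of Section~\ref{sec:theta} into
Theorem~\ref{thm:structure}, with $v_i(u)=\E(x_i+u)$. The operation
$\partial_i$ is now $\partial/\partial x_i$.

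\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(1) Closed formulas.} Proposition~\ref{prop:divisor} gives
$\bar v_i=w'$ and $\check v_i=Dw$, both evaluated at $(x_i+a,pe^t)$. Set
\[
\mathcal S(a,t)=\sum_is_i\,w(x_i+a;pe^t).
\]
Then \eqref{eq:hodograph} becomes $A=\mathcal S_t(A,T)$ and
$T=\mathcal S_a(A,T)$. Proposition~\ref{prop:reduction} with $N=0$,
together with \eqref{eq:DMVV} for a K3 surface, shows that $G(t)$ is
$-\frac1{24}\log\Phi_{10}(pe^t)$ plus a term independent of $t$. So we may
take
\begin{equation}\label{eq:A}
\mathcal A=-\frac1{24}[s_1\cdots s_N]\log\Bigl(\Phi_{10}(pe^T)\,
\bigl((1-\mathcal S_{at})^2-\mathcal S_{aa}\mathcal S_{tt}\bigr)(A,T)\Bigr).
\end{equation}
For $N\ge3$ take
\begin{equation}\label{eq:B}
\mathcal B_{ij}=-\tfrac12\partial_i\partial_j[s_3\cdots s_N]\,\Xi(A,T).
\end{equation}
This involves only derivatives of $\Xi$. With $w_i=w(x_i+a;pe^t)$, they
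are given by
\[
d\Xi=(w_1'Dw_2+w_2'Dw_1)\,da+(Uw_1'w_2'+Dw_1Dw_2)\,dt .
\]
For $N=2$, Proposition~\ref{prop:bergman} and
Theorem~\ref{thm:structure}(ii) allow us to take, at $a=t=0$,
\[
\mathcal B_{12}=\mathcal B_{21}=-\tfrac12\B(x_1,x_2),\qquad
\mathcal B_{ii}=\tfrac12\B(x_1,x_2)-\tfrac12\partial_i(w_1'Dw_2+w_2'Dw_1).
\]
For $N=1$, Theorem~\ref{thm:structure}(i) and \eqref{eq:A} give
\eqref{eq:one-point}. In all cases the asserted identity is
\eqref{eq:structure}.

\emph{(2) Membership in $\KK_N$.} Each of the sixteen theta functions
satisfies the heat equation $D=\frac12\partial_w^2$. Implicit
differentiation of \eqref{eq:w} gives
\[
w'=-\frac{\Theta_{10}}{\Theta_{01}},\qquad Dw=-\frac{\Theta_{02}}{2\Theta_{01}},
\]
of weights $(1,-1)$ and $(0,1)$. It follows that $\partial_i$ and $D$
preserve $\KK_N$ and raise weights by $(1,0)$ and $(0,2)$. Since $w(0)=0$
and $\Theta_{01}(0,0)\not\equiv0$, the derivative $w^{(j)}(0)$ lies in
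$\KK$ and has weight $(j,-1)$. Theorem~\ref{thm:structure}(i) and
Proposition~\ref{prop:divisor} yield
\begin{equation}\label{eq:wave}
D^2w=Uw''.
\end{equation}
As $w_0'''(0)=-2\ell'(\hm)\not\equiv0$, we obtain
$U=D^2w'(0)/w'''(0)\in\KK$, of weight $(-2,4)$. The formulas in (1) are
polynomials in $\B$ and in derivatives of $w'$, $Dw$, $U$ and
$D\log\Phi_{10}$. They therefore define elements of $\KK_N$.

\emph{(3) Weights.} Give $a$, $t$ and $s_i$ the weights $(-1,0)$, $(0,-2)$
and $(-1,-1)$. Then \eqref{eq:hodograph} is homogeneous, and the series
$G(T)-G(0)$, $J$ and $\Xi(A,T)-\Xi(0,0)$ have weight zero. So \eqref{eq:A}
has weight $(N,N)$ and \eqref{eq:B} has weight $(N,N-2)$. For $N\le2$, use
that $w'$ has weight $(1,-1)$ and $\B$ has weight $(2,0)$.

\emph{(4) Poles.} It remains to show that $U$ is holomorphic where
$\Phi_{10}\ne0$. Over this connected locus, the fibres of $\{\Theta=0\}$
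are the maximal abelian covers of smooth genus two curves. The total
space is thus a connected manifold. Equation \eqref{eq:wave} is an
identity of meromorphic functions on an open part of it, so it holds
everywhere. The Gauss map is nonconstant on each fibre, so each fibre has
a point with $\Theta_{01}\ne0$ and $w''\ne0$. Near such a point
$U=D^2w/w''$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:siegel}]
We have $w\in\KK[[x]]$. The series $\Theta(P_1-P_2)\in\KK[[x_1,x_2]]$ is
divisible by $x_1x_2(x_1-x_2)$. The quotient is a unit, as one sees at
lowest order in $p$ from \eqref{eq:H0}: the residue at $x=-\hm$ gives
$C(\tilde x)=\theta(m)\theta(\tilde x)/\bigl(\theta(\hm)\theta(\tilde x-\hm)\bigr)$.
Hence $\B-(x_1-x_2)^{-2}\in\KK[[x_1,x_2]]$, and the subtracted term is
independent of $p$. Now take Taylor coefficients in
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
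The symmetry of $\Phi_{10}$ in $p$ and $q$ extends to the insertions.
Indeed, $\Theta(x+\pi i,w+\pi i;q,p)=-\Theta(w,x;p,q)$. Exchanging $p$ and
$q$ therefore replaces the multivalued function $w(x)$ by its inverse, up
to shifts by $\pi i$.
\end{remark}

\section{Degenerations: quasi-Jacobi and quasimodular forms}
\label{sec:degenerations}

Put $\vartheta(x)=\theta(x;p)$. We use the following results of van
Ittersum, Oberdieck and Pixton \cite{IOP}. Define $\varphi_k$ and
$\varphi_{k,l}$ by
\begin{align*}
D^2\varphi_k&=k^2F\varphi_k,&\varphi_k&=y^{k/2}-y^{-k/2}+O(p),\\
D\varphi_{k,l}&=klF\varphi_k\varphi_l+D\varphi_kD\varphi_l,&\varphi_{k,l}&=O(p),
\end{align*}
where $F=D^2\vartheta(m)/\vartheta(m)$. Then $\varphi_k$ is a quasi-Jacobi
form of weight $-1$ and index $|k|/2$. Likewise,
$\varphi_{k,l}-|l|\delta_{k+l,0}$ is one of weight $0$ and index
$(|k|+|l|)/2$. The operator $D$ preserves meromorphic quasi-Jacobi forms
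and their index, and raises the weight by two.

\begin{proof}[Proof of Corollary~\ref{cor:jacobi}]
Let $q=0$ in Proposition~\ref{prop:divisor} and expand in $e^x$. Then
$w=\pi i+\hm+r$, with
\[
r=\sum_{k>0}(y^{k/2}-y^{-k/2})\,\psi(k)\,\frac{e^{kx}}k ,
\]
and \eqref{eq:w} becomes $e^x=\vartheta(r)/\vartheta(r+m)$. The
coefficient of $e^x$ gives $(y^{1/2}-y^{-1/2})\psi(1)=\vartheta(m)$. By
Theorem~\ref{thm:structure}(i) we get $U=F$, and then
$(y^{k/2}-y^{-k/2})\psi(k)=\varphi_k$ for all $k\in\Z$.

Apply Theorem~\ref{thm:structure} to $v_i=(y^{k_i/2}-y^{-k_i/2})e^{k_iu}$.
Here $\partial_i=k_i$, and
\[
\bar v_i=e^{k_ia}\varphi_{k_i},\qquad
\check v_i=e^{k_ia}D\varphi_{k_i}/k_i,\qquad
G'(0)=-\tfrac1{24}D\log\bigl(\vartheta(m)^2\Delta(p)\bigr).
\]
The last formula uses the leading $q$-coefficient of $\Phi_{10}$. Parts
(i) and (ii) give $k_1^2W_0(v_1)\doteq\varphi_{k_1}$ and
$k_1k_2W_0(v_1,v_2)=\varphi_{k_1,k_2}$. The series in (iii) and (iv) are
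polynomials in derivatives of $F$, $G'(0)$ and the $\varphi_{k_i}$, linear
in each of the $N$ insertions. This gives the index. Giving $a,t,s_i$ the
weights $0,-2,-1$ shows that $W_0$ and $W_1$ have weights $N-2$ and $N$.
\end{proof}

\begin{remark}[Qin's conjecture]\label{rem:qin}
Replacing $f(u)$ by $f(cu)/c$ replaces $\psi(k)$ by $\psi(k/c)$. For $q=0$
and $c=-m\to0$, the rescaled series tends to $1+u$. By \cite{IOP},
$[m^j]\varphi_k$ is a polynomial in $k$ of degree at most $j$ with
quasimodular coefficients of weight $j-1$. So for $f=1+u$, the coefficient
$[k^j]\,\varsigma(k)\psi(k)$ has weight $j-1$, and $[k^j]\psi$ has mixed
weight at most $j$. G\"ottsche's formula gives $G'(0)=-E_2/24$.

Take $v_i=u^{k_i}/k_i!$. Then $W_0(v_1)=[k^{k_1+2}]\psi$, and
$W_0(v_1,v_2)$ is the coefficient of $k^{k_1}l^{k_2}$ in
\[
\frac1{k+l}\Bigl(\psi(k)\frac{D\psi(l)}l+\frac{D\psi(k)}k\psi(l)\Bigr).
\]
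In (iii) and (iv) of Theorem~\ref{thm:structure}, give $a,t,s_i$ the
weights $1,-2,-k_i-2$. We find that $W_0$ and $W_1$ are quasimodular of
mixed weight at most $\sum_i(k_i+2)$. This recovers Qin's conjecture as
proved in \cite{ACCX,HM}.
\end{remark}

\section{Examples: low-degree calculations}\label{sec:examples}

We compare the formulas with a direct integral over $X$, and with two
series computed in \cite{ACCX} by Wick expansion.

\subsection{The coefficient of $p$}

We have $\psi(k)=1-p\,\theta(m)^2k^2+O(p^2)$, so
$w'=\E-p\,\theta(m)^2\E''+O(p^2)$. By \eqref{eq:DMVV},
\[
-\frac{\chi(X)}{24}D\log\Phi_{10}=-\frac{\chi(X)}{24}+p\int_X\Ell+O(p^2).
\]
The multiples of $\chi(X)\E''$ cancel in Theorem~\ref{thm:main}, leaving
\[
[p]\,\langle\E_x^L\rangle^\circ=\E(x)\int_X\Ell+\frac{L^2}2\,\theta(m)^2\,\E''(x).
\]
This is $\int_X\Ell\cdot\E(x+c_1(L))$, as it must be since $X^{[1]}=X$.

\subsection{The series $\langle\ch_2^L\rangle'$}

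Let $f=1+u$ and $\OZ=\sum_{n\ge1}\sigma_1(n)p^n$. Then
$G'(0)=\OZ-\frac1{24}$. The limit in Remark~\ref{rem:qin} gives
$U=-D^2\OZ$, hence $[k^2]\psi=-\OZ$. For $v=u^2/2$ we have
$\bar v(0,0)=-\OZ$ and $W_1=G'(0)\bar v+\frac1{12}D\bar v$. Equation
\eqref{eq:structure} becomes
\[
\langle\ch_2^L\rangle'=\frac{L^2}2\OZ
+\chi(X)\Bigl(-\OZ^2-\frac1{12}D\OZ+\frac1{12}\OZ\Bigr),
\]
which is the formula of \cite[Section~7]{ACCX}.

\subsection{The series $\langle\ch_1^{L_1}\ch_1^{L_2}\rangle'$}

For $v_1=v_2=u$ we have $\bar v_i=a$ and $\check v_i=-D\OZ$. With
$s=s_1+s_2$, this gives $T=-s^2D\OZ+O(s^4)$ and $J=1+s^2D^2\OZ+O(s^4)$.
The one-point series vanish and $W_0(1,1)=-D\OZ$. Therefore
\[
\langle\ch_1^{L_1}\ch_1^{L_2}\rangle'=(L_1\cdot L_2)\,D\OZ
+\frac{\chi(X)}{12}\bigl(E_2\,D\OZ-D^2\OZ\bigr).
\]
The coefficient of $\chi(X)$ is $-\frac52p^2-20p^3-75p^4-200p^5+\cdots$,
matching the expansion of the series $\mathcal H$ in \cite[Section~7]{ACCX}.

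\begin{thebibliography}{DMVV97}

\bibitem[ACCX26]{ACCX} V.~Alekseev, A.~Chakravarty, D.~Choi and S.~Xu,
\emph{Qin's quasimodularity conjecture for Hilbert schemes of points},
arXiv:2609.33884.

\bibitem[Arb22]{Ar} N.~Arbesfeld, \emph{K-theoretic descendent series for
Hilbert schemes of points on surfaces}, SIGMA \textbf{18} (2022).

\bibitem[BZ03]{BZ} D.~Bertrand and W.~Zudilin, \emph{On the transcendence
degree of the differential field generated by Siegel modular forms},
J. Reine Angew. Math. \textbf{554} (2003), 47--68.

\bibitem[BL05]{BL} L.~Borisov and A.~Libgober, \emph{McKay correspondence
for elliptic genera}, Ann. of Math. (2) \textbf{161} (2005), 1521--1569.

\bibitem[BH03]{BH} H.~W. Braden and T.~J. Hollowood, \emph{The curve of
compactified 6D gauge theories and integrable systems},
arXiv:hep-th/0311024.

\bibitem[CG07]{CG} T.~Coates and A.~Givental, \emph{Quantum
Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165}
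(2007), 15--53.

\bibitem[DMVV97]{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde and
H.~Verlinde, \emph{Elliptic genera of symmetric products and second
quantized strings}, Comm. Math. Phys. \textbf{185} (1997), 197--209.

\bibitem[DW90]{DW} R.~Dijkgraaf and E.~Witten, \emph{Mean field theory,
topological field theory, and multi-matrix models}, Nuclear Phys. B
\textbf{342} (1990), 486--522.

\bibitem[EGL01]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On
the cobordism class of the Hilbert scheme of a surface}, J. Algebraic
Geom. \textbf{10} (2001), 81--100.

\bibitem[EO07]{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic
curves and topological expansion}, Commun. Number Theory Phys. \textbf{1}
(2007), 347--452.

\bibitem[Get98]{Ge} E.~Getzler, \emph{Topological recursion relations in
genus 2}, in Integrable systems and algebraic geometry, World Scientific,
1998, 73--106; arXiv:math/9801003.

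\bibitem[G\"ot20]{Go} L.~G\"ottsche, \emph{Refined Verlinde formulas for
Hilbert schemes of points and moduli spaces of sheaves on K3 surfaces},
\'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[GN97]{GN} V.~Gritsenko and V.~Nikulin, \emph{Siegel automorphic
form corrections of some Lorentzian Kac--Moody Lie algebras}, Amer. J.
Math. \textbf{119} (1997), 181--224.

\bibitem[HIV08]{HIV} T.~Hollowood, A.~Iqbal and C.~Vafa, \emph{Matrix
models, geometric engineering and elliptic genera}, J. High Energy Phys.
(2008), no.~3, 069.

\bibitem[HM26]{HM} K.~Hong-Minh and S.~Mozgovoy, \emph{Quasi-modularity of
$q$-traces and integrals over Hilbert schemes}, arXiv:2610.02049.

\bibitem[IOP21]{IOP} J.-W. van Ittersum, G.~Oberdieck and A.~Pixton,
\emph{Gromov--Witten theory of K3 surfaces and a Kaneko--Zagier equation
for Jacobi forms}, Selecta Math. (N.S.) \textbf{27} (2021);
arXiv:2007.03489.

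\bibitem[LMN03]{LMN} A.~Losev, A.~Marshakov and N.~Nekrasov, \emph{Small
instantons, little strings and free fermions}, arXiv:hep-th/0302191.

\bibitem[Moz26]{Mo} S.~Mozgovoy, \emph{Integrals over Hilbert schemes and
multiple $q$-zeta values}, arXiv:2611.16768.

\bibitem[Nek16]{Ne} N.~Nekrasov, \emph{BPS/CFT correspondence:
non-perturbative Dyson--Schwinger equations and $qq$-characters}, J. High
Energy Phys. (2016), no.~3, 181.

\bibitem[NP12]{NP} N.~Nekrasov and V.~Pestun, \emph{Seiberg--Witten
geometry of four dimensional $\mathcal N=2$ quiver gauge theories},
arXiv:1211.2240.

\bibitem[Oko14]{Ok} A.~Okounkov, \emph{Hilbert schemes and multiple
$q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014), 138--144.

\bibitem[OP06]{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten
theory, Hurwitz theory, and completed cycles}, Ann. of Math. (2)
\textbf{163} (2006), 517--560.

\end{thebibliography}

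\end{document}
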